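\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Boussinesq temperature fronts]{A short proof of the global regularity of temperature fronts for the 2D viscous Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Miao and Xue proved that, for the 2D viscous Boussinesq system with no heat diffusion, the boundary of a temperature front keeps its $C^{k,\gamma}$ or $W^{2,\infty}$ regularity for all time. We give a short proof of their theorem in full. It combines a Duhamel formula written along particle trajectories with one elementary estimate for integral operators with smooth kernels. It uses no Littlewood--Paley theory, paradifferential calculus, singular integral theory or good unknown, and the $C^{k,\gamma}$ result requires slightly less of the initial velocity.
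\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Boussinesq system on $\R^2$ with unit viscosity and no heat diffusion,
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla P=\theta e_2,\\
\divg u=0,\\
(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{cases}
\end{equation}
Here $u$ is the velocity, $P$ the pressure, $\theta$ the temperature and $e_2=(0,1)$. The system is a basic model of flows driven by buoyancy. Smooth solutions exist globally by the work of Chae \cite{Cha} and of Hou and Li \cite{HL}. For temperatures in $L^2$, existence and uniqueness are due to Hmidi and Keraani \cite{HK} and to Danchin and Paicu \cite{DP}.

The temperature is carried by the particle trajectories
\begin{equation}\label{eq:flow}
X_t(x)=x+\int_0^t u(s,X_s(x))\dd s .
\end{equation}
A \emph{temperature front} $\theta_0=\bar\theta_0 1_{D_0}$ therefore remains a front, supported in the closure of $D(t)=X_t(D_0)$. The question is whether $\partial D(t)$ stays as regular as $\partial D_0$.

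For vortex patches of the Euler equations, this question was settled by Chemin \cite{Che1,Che2} and by Bertozzi and Constantin \cite{BC}. Radu \cite{Rad} extended the level-set method of \cite{BC} to higher H\"older regularity. For \eqref{eq:B} with constant $\bar\theta_0$, Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity. Gancedo and Garc\'ia-Ju\'arez \cite{GG1} reached $W^{2,\infty}$ and $C^{2,\gamma}$ through cancellations in parabolic singular integrals, and treated three-dimensional fronts in \cite{GG2}.

Chae, Miao and Xue \cite{CMX} then obtained $C^{k,\gamma}$ for every $k$. Their proof introduces the good unknown $\operatorname{curl}u-\partial_1(-\Delta)^{-1}\theta$ and develops an extensive paradifferential calculus in striated Besov spaces. The later extensions to three dimensions, fractional dissipation and large Prandtl number \cite{LLX,LXY,MY} follow the same scheme. We know of no other proof for $k\ge3$. Our purpose is to give one that needs only elementary estimates of absolutely convergent integrals.

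We keep the setting of \cite{CMX}. Let $D_0$ be a bounded simply connected domain and $0<\gamma<1$. We write $\partial D_0\in C^{k,\gamma}$ if there is $\varphi_0\in C^{k,\gamma}(\R^2)$ with
\[
D_0=\{\varphi_0>0\},\qquad \partial D_0=\{\varphi_0=0\},\qquad \nabla\varphi_0\ne0\ \text{ on }\partial D_0 .
\]
Put $W_0=\nabla^\perp\varphi_0$ and $\partial_{W_0}f=\divg(W_0f)$. The curve $\partial D_0$ has a periodic parametrization $z_0$ of class $C^{k,\gamma}$ with $z_0'=W_0(z_0)$. The statement $\partial D(t)\in L^\infty(0,T;C^{k,\gamma})$ means that $X_t\circ z_0$ is bounded in $C^{k,\gamma}$ for $0\le t\le T$. This parametrization is regular, because $X_t$ will be bi-Lipschitz. The same conventions apply to $W^{2,\infty}$.

\begin{theorem}[{\cite[Theorem 1.1]{CMX}}]\label{thm}
Let $\partial D_0\in C^{1,\gamma}$, let $\theta_0=\bar\theta_01_{D_0}$ with $\bar\theta_0$ bounded, and let $u_0\in H^1(\R^2)$ be divergence free. Then \eqref{eq:B} has exactly one global solution such that, for all $T>0$ and $\alpha\in(0,1)$,
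\[
u\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap L^1(0,T;C^{1,\alpha}),\qquad
\theta(t)=(\bar\theta_0\circ X_t^{-1})\,1_{D(t)} .
\]
It satisfies $\partial D(t)\in L^\infty(0,T;C^{1,\gamma})$, and the following hold.
\begin{enumerate}[(1)]
\item Suppose also that $\partial D_0\in W^{2,\infty}$, $\bar\theta_0\in C^\mu(\overline{D_0})$ with $0<\mu<1$, and $u_0\in W^{1,p}$ with $p>2$. Then $\partial D(t)\in L^\infty(0,T;W^{2,\infty})$, and $u\in L^\rho(0,T;W^{2,\infty})$ for $1\le\rho<\frac{2p}{p+2}$.
\item Suppose also that $\partial D_0\in C^{k,\gamma}$ with $k\ge2$, $\bar\theta_0\in C^{k-2,\gamma}(\overline{D_0})$, and $\partial_{W_0}^iu_0\in W^{1,p}$ for $0\le i\le k-1$, with $p>2$. Then $\partial D(t)\in L^\infty(0,T;C^{k,\gamma})$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (1) we prove the pointwise bound $\|u(t)\|_{W^{2,\infty}}\le Ct^{-\frac12-\frac1p}$ on $(0,T]$. In (2) the $W^{1,p}$ hypothesis serves only to make the functions $\partial_{W_0}^iu_0$ bounded and continuous, so it can be replaced by that weaker condition.
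\end{remark}

The $C^{1,\gamma}$ statement follows from the energy estimates and the usual Duhamel formula. For (1) and (2) we differentiate $e^{(t-s)\Delta}u(s)$ along the trajectory $X_s(x)$, rather than at a fixed point. In the resulting formula (Lemma \ref{lem:rep}) the advection term becomes a commutator, and each spatial integral involves the flow at a single time. Moreover, the point of evaluation moves with the front, so its distance to the front stays comparable to the initial distance. This gives (1).

For (2) we differentiate the formula along the fixed vector field $W_0$. Since the flow of $W_0$ preserves area, the derivative may act on both variables of a kernel $h(X_s(x)-X_s(y))$. Each derivative of $h$ then comes with a difference of tangential derivatives of $X_s$. If these are H\"older continuous with every exponent below $1$, we lose only an arbitrarily small power of $t-s$ (Lemma \ref{lem:key}). The smoothing of the Stokes semigroup absorbs this loss, and $j$ tangential derivatives of $u$ yield $j$ tangential derivatives of $\nabla u$. Thus each step of the induction uses only what the previous step has proved. No approximation of the striated data is needed.

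Several ingredients have precedents. The use of iterated tangential derivatives is Chemin's \cite{Che1}, and their expression through differences under the integral sign is in the spirit of \cite{BC,Rad}. Lemma \ref{lem:half} is a version, for smooth kernels, of the half-plane cancellation of \cite{BC}. Direct kernel estimates for temperature patches appear in \cite{GG1}. Commutators with the Stokes semigroup in Lagrangian variables were used by Constantin \cite{Con} and by Constantin and La \cite{CL}. Duhamel formulas that follow the flow of the drift are a known tool in Schauder theory \cite{KP,CMP}. The quadratic form of the commutator in Section \ref{sec:curv} goes back to Constantin, E and Titi \cite{CET}. Our contribution is to combine these ideas into the induction of Section \ref{sec:high}.

Section \ref{sec:prel} states the kernel estimate and proves two auxiliary lemmas. Section \ref{sec:low} treats well-posedness and the $C^{1,\gamma}$ and $W^{2,\infty}$ cases, and Section \ref{sec:high} treats all $k\ge2$. The kernel estimate is proved in Section \ref{sec:key}.

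\section{Preliminaries and auxiliary lemmas}\label{sec:prel}

We fix $T>0$. Constants implied by $\lesssim$ may depend on $T$, the data and the exponents, but not on times, points or the scale $\lambda$. An estimate containing $\eps$ is asserted for every $\eps>0$, so we rename multiples of $\eps$ as $\eps$. H\"older norms include the supremum norm, and $\|f\|_{C^0}=\sup|f|$ for any bounded Borel function $f$. We write $h_\lambda(x)=\lambda^{-2}h(x/\lambda)$. We often use
\[
\int_0^t(t-s)^{-a}s^{-b}\dd s=C\,t^{1-a-b}\qquad(a,b<1).
\]

\subsection{Striated H\"older norms and the kernel estimate}

In this subsection $\varphi_0\in C^{k,\gamma}$ with $k\ge2$. The field $W_0\in C^{k-1,\gamma}$ is divergence free. Its flow $\Phi_\sigma$ consists of measure-preserving $C^1$ diffeomorphisms, and it preserves $\varphi_0$, hence $D_0$. Set
\[
Zf(x)=\frac{\mathrm d}{\mathrm d\sigma}\Big|_{\sigma=0}f(\Phi_\sigma(x)).
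\]
For $f\in C^1$ this is $W_0\cdot\nabla f$.

\begin{definition}
For an integer $j\ge0$, $0\le\alpha<1$ and a Borel function $f$, let
\[
\|f\|_{j,\alpha}=\sum_{i=0}^j\|Z^if\|_{C^\alpha},\qquad \|f\|_j=\|f\|_{j,0}.
\]
For $j\ge1$, finiteness of this norm includes the requirement that $\sigma\mapsto f(\Phi_\sigma(x))$ be $C^j$ for every $x$. Norms with index $j=-1$ are zero by convention.
\end{definition}

The Leibniz rule gives $\|fg\|_{j,\alpha}\lesssim\|f\|_{j,\alpha}\|g\|_{j,\alpha}$. By dominated convergence, the triangle inequality for $\|\cdot\|_{j,\alpha}$ extends to series and to integrals over a parameter. For $j\le k-1$ we have
\begin{equation}\label{eq:basic}
\|f\|_{j,\alpha}\lesssim\|f\|_{C^{j,\alpha}},\qquad \|1_{D_0}f\|_j\le\|f\|_j .
\end{equation}
Indeed, the coefficients of $Z^j$ involve at most $k-2$ derivatives of $W_0$, so they are bounded and Lipschitz, and $1_{D_0}$ is constant on orbits. In particular,
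\begin{equation}\label{eq:W0}
\|W_0\|_{k-2,\alpha}<\infty\quad\text{for all }\alpha<1,\qquad \|W_0\|_{k-1,\gamma}<\infty .
\end{equation}

If $f$ and the distribution $g=\partial_{W_0}f$ are continuous, then $Zf=g$. To see this, note that for a test function $\psi$,
\[
\frac{\mathrm d}{\mathrm d\sigma}\int (f\circ\Phi_\sigma)\,\psi=-\int f\,W_0\cdot\nabla(\psi\circ\Phi_{-\sigma})=\int (g\circ\Phi_\sigma)\,\psi .
\]
Hence $f\circ\Phi_\sigma-f=\int_0^\sigma g\circ\Phi_{\sigma'}\dd\sigma'$ everywhere. Since functions in $W^{1,p}(\R^2)$ are bounded and continuous for $p>2$, the hypotheses of Theorem \ref{thm}(2) imply
\begin{equation}\label{eq:data}
\|u_0\|_{k-1}<\infty,\qquad \|\theta_0\|_{k-2}<\infty .
\end{equation}
Here and below, a H\"older function $\bar\theta_0$ on $\overline{D_0}$ is extended to $\R^2$ in the same class.

The next lemma is the only striated estimate we need. It is proved in Section \ref{sec:key}.

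\begin{lemma}\label{lem:key}
Let $h$ be smooth, with $|\nabla^mh(z)|\le C_m(1+|z|)^{-3-m}$ for all $m\ge0$. Let $j\ge0$, and let $Y$ be a bi-Lipschitz $C^1$ map of $\R^2$ with $\|ZY\|_{j-1,\eta}<\infty$ for every $\eta<1$. For $0<\lambda\le\sqrt T$ define
\begin{align*}
I_hf(x)&=\int h_\lambda\big(Y(x)-Y(y)\big)f(y)\dd y,\\
J_h(g,f)(x)&=\int h_\lambda\big(Y(x)-Y(y)\big)\big(g(x)-g(y)\big)f(y)\dd y .
\end{align*}
Then, for $0\le\alpha\le\beta<1$,
\begin{align}
\|I_hf\|_{j,\alpha}&\lesssim\lambda^{-\alpha}\big(\|f\|_j+\lambda^{-\eps}\|f\|_{j-1}\big),\label{eq:I}\\
\|J_h(g,f)\|_{j,\alpha}&\lesssim\lambda^{\beta-\alpha-\eps}\sum_{a+b\le j}\|g\|_{a,\beta}\|f\|_b .\label{eq:J}
\end{align}
The constants depend on $Y$ only through its bi-Lipschitz constant and the norms $\|ZY\|_{j-1,\eta}$.
\end{lemma}

\subsection{Auxiliary lemmas}

Let $\PP$ be the Leray projector and $G(x)=(4\pi)^{-1}e^{-|x|^2/4}$. Then $e^{\lambda^2\Delta}f=G_\lambda*f$ and $e^{\lambda^2\Delta}\PP f=K_\lambda*f$, where $K$ is the Oseen kernel
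\[
K_{il}=\partial_i^\perp\partial_l^\perp\Delta^{-1}G=\partial_i^\perp\Big(\frac{x_l^\perp}{2\pi|x|^2}\big(1-e^{-|x|^2/4}\big)\Big).
\]
Thus $K$ is smooth and even, and
\begin{equation}\label{eq:K}
|\nabla^mK(x)|\le C_m(1+|x|)^{-2-m}\qquad(m\ge0).
\end{equation}
H\"older's inequality and interpolation give, for $2\le q<\infty$, $0\le\kappa<2$ and $0<t\le T$,
\begin{equation}\label{eq:smooth}
\|e^{t\Delta}\PP f\|_{C^\kappa}\lesssim t^{-\frac\kappa2-\frac1q}\|f\|_{L^q},
\end{equation}
where $C^\kappa=C^{1,\kappa-1}$ if $\kappa\ge1$.

\begin{lemma}\label{lem:ode}
Let $\|\cdot\|$ be one of the norms $C^\alpha$, $W^{1,\infty}$ or $\|\cdot\|_{j,\alpha}$. Suppose that the matrix function $A(t,x)$ satisfies $\int_0^T\|A(t)\|\dd t<\infty$, and let $F$ solve $\partial_tF=AF$, $F(0)=\mathrm{Id}$, for each $x$. Then $\sup_{t\le T}\|F(t)\|<\infty$.
\end{lemma}

\begin{proof}
Picard iteration gives
\[
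F(t)=\mathrm{Id}+\sum_{n\ge1}\int_{0<s_n<\dots<s_1<t}A(s_1)\cdots A(s_n)\dd s_1\cdots\mathrm{d}s_n .
\]
Since $\|fg\|\le C\|f\|\|g\|$, the $n$th term has norm at most $\big(C\int_0^T\|A\|\dd t\big)^n/n!$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $0<\mu<1$ and $\varphi\in C^{1,\mu}(\R^2)$. Suppose that $D=\{\varphi>0\}$ has boundary $\{\varphi=0\}$, on which $|\nabla\varphi|\ge c>0$. Let $g\in C^\mu(\R^2)$ and $h=\nabla^2K$. If $\xi$ is at distance $d$ from $\partial D$, then for all $\lambda>0$,
\[
|h_\lambda*(g1_D)(\xi)|\le C\big(\lambda^\mu+\min\{d/\lambda,\lambda/d\}\big),
\]
where $C$ depends only on $\mu$, $c$, $\|\varphi\|_{C^{1,\mu}}$ and $\|g\|_{C^\mu}$.
\end{lemma}

\begin{proof}
Replacing $g$ by the constant $g(\xi)$ costs $O(\lambda^\mu)$, so we may assume $g=1$. As $\int h=0$ and $1_D$ is constant on the disc of radius $d$ about $\xi$, we have
\[
|h_\lambda*1_D(\xi)|\le\int_{|z|\ge d/\lambda}|h(z)|\dd z\lesssim\lambda/d .
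\]

It remains to prove the bound $\lambda^\mu+d/\lambda$. Let $\xi'\in\partial D$ be a point nearest to $\xi$. Replacing $\xi$ by $\xi'$ costs at most $\|\nabla h\|_{L^1}d/\lambda$. Let $\Pi=\{y:\nabla\varphi(\xi')\cdot(y-\xi')>0\}$. Since $h$ is even with mean zero, $h_\lambda*1_\Pi(\xi')=0$. If $y$ lies in the symmetric difference $D\triangle\Pi$, Taylor's formula gives $|\nabla\varphi(\xi')\cdot(y-\xi')|\lesssim|y-\xi'|^{1+\mu}$. So $D\triangle\Pi$ meets the circle $|y-\xi'|=r$ in a set of angular measure $O(r^\mu)$, and
\[
|h_\lambda*1_D(\xi')|=|h_\lambda*(1_D-1_\Pi)(\xi')|\lesssim\int_0^\infty\lambda^{-2}(1+r/\lambda)^{-4}r^{1+\mu}\dd r\lesssim\lambda^\mu .\qedhere
\]
\end{proof}

\section{Persistence of $C^{1,\gamma}$ and $W^{2,\infty}$ regularity}\label{sec:low}

\subsection{Well-posedness and $C^{1,\gamma}$ regularity}

We quote one result on \eqref{eq:B}, from \cite{Cha} (see also \cite{HL}): if $m\ge3$ is an integer, $\theta_0,u_0\in H^m(\R^2)$ and $\divg u_0=0$, then there is a solution with $\theta,u\in C([0,\infty);H^m)$.

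\begin{proposition}\label{prop}
Let $\theta_0\in L^2\cap L^\infty$ and let $u_0\in H^1$ be divergence free. Then \eqref{eq:B} has a unique solution with
\begin{equation}\label{eq:class}
\theta\in L^\infty(0,T;L^2\cap L^\infty),\qquad u\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{equation}
It satisfies $\theta(t)=\theta_0\circ X_t^{-1}$ and, for $0\le\alpha<1$ and $0<t\le T$,
\begin{equation}\label{eq:base}
u\in L^1(0,T;C^{1,\alpha}),\qquad \|u(t)\|_{C^\alpha}\lesssim t^{-\frac\alpha2-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} The smooth solutions with mollified data conserve the $L^q$ norms of $\theta$. With $\omega=\operatorname{curl}u$, they satisfy
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_{L^2}\le\|\theta\|_{L^2},\qquad
\frac{\mathrm d}{\mathrm dt}\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2\le\|\theta\|_{L^2}^2 .
\]
They are therefore uniformly bounded in the class \eqref{eq:class}. In this class, $f=\theta e_2-u\cdot\nabla u$ obeys
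\[
\|f\|_{L^q}\lesssim\|\theta\|_{L^q}+\|u\|_{H^1}\|u\|_{H^2}\in L^2(0,T)\qquad(2\le q<\infty).
\]
So $\partial_tu=\Delta u+\PP f$ is bounded in $L^2(0,T;L^2)$. Along a subsequence the velocities converge strongly in $L^2_{\rm loc}$ and the temperatures converge weakly, which suffices to pass to the limit. The limit $u$ lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)$.

\emph{Regularity.} For any solution in the class \eqref{eq:class}, Duhamel's formula and \eqref{eq:smooth} give
\[
\|u(t)\|_{C^\kappa}\lesssim t^{-\frac\kappa2-\frac1q}\|u_0\|_{L^q}+\int_0^t(t-s)^{-\frac\kappa2-\frac1q}\|f(s)\|_{L^q}\dd s .
\]
Take $q$ large. If $\kappa<2$, the right side is integrable in $t$. If $\kappa<1$, the last integral is bounded, by the Cauchy--Schwarz inequality. This proves \eqref{eq:base}. Consequently the maps $X_t$ are measure-preserving $C^1$ diffeomorphisms, uniformly bi-Lipschitz for $t\le T$, and the transport equation gives $\theta(t)=\theta_0\circ X_t^{-1}$.

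\emph{Uniqueness.} We measure the difference of temperatures in $\dot H^{-1}$, as in \cite{LLT}. Let $(\tilde\theta,\tilde u)$ be a second solution and $w=u-\tilde u$. For a test function $\phi$, the function $\phi_s=\phi\circ X_t\circ X_s^{-1}$ is transported by $u$. Differentiating $\int\tilde\theta(s)\phi_s$ in $s$ gives
\[
\Big|\int(\theta-\tilde\theta)(t)\,\phi\dd x\Big|=\Big|\int_0^t\!\!\int\tilde\theta\,w\cdot\nabla\phi_s\dd x\dd s\Big|\lesssim\|\nabla\phi\|_{L^2}\sup_{s\le t}\|w(s)\|_{L^2}.
\]
By density we may take $\phi=w_2(t)$. The energy identity for $w$ and Young's inequality then yield
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2\lesssim\big(1+\|\nabla u\|_{L^\infty}\big)\sup_{s\le t}\|w(s)\|_{L^2}^2 .
\]
Gronwall's lemma gives $w=0$, and then $\tilde\theta=\theta$.
\end{proof}

From now on we use the Lagrangian quantities
\[
v(t)=u(t)\circ X_t,\qquad A(t)=(\nabla u(t))\circ X_t,\qquad F(t)=\nabla X_t .
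\]
They satisfy $\partial_tF=AF$ and $F(0)=\mathrm{Id}$. By \eqref{eq:base} and Lemma \ref{lem:ode},
\begin{equation}\label{eq:F}
\sup_{t\le T}\|F(t)\|_{C^\alpha}<\infty\qquad\text{for every }\alpha<1 .
\end{equation}
Hence $X_t\circ z_0$ is bounded in $C^{1,\gamma}$. Since $T$ is arbitrary, this proves the first part of Theorem \ref{thm}.

\subsection{A Duhamel formula along trajectories}

For $n=0,1,2$ and $\lambda>0$ define, summing over $l$,
\begin{align*}
N_n(\lambda,s)(x)&=\int\partial_l\nabla^nK_\lambda\big(X_s(x)-X_s(y)\big)\big(v_l(s,x)-v_l(s,y)\big)\,v(s,y)\dd y,\\
\Theta_n(\lambda,s)(x)&=\int\nabla^nK_\lambda\big(X_s(x)-X_s(y)\big)\,e_2\,\theta_0(y)\dd y .
\end{align*}

\begin{lemma}\label{lem:rep}
For $0<t\le T$ and $\tau>0$,
\begin{equation}\label{eq:rep}
\big(\nabla^ne^{\tau\Delta}u(t)\big)\circ X_t=\nabla^ne^{(t+\tau)\Delta}u_0+\int_0^t(N_n+\Theta_n)\big(\sqrt{t+\tau-s},s\big)\dd s .
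\end{equation}
Moreover $u(t)\in C^1$ and, with $N_n$ and $\Theta_n$ evaluated at $(\lambda,s)=(\sqrt{t-s},s)$,
\begin{equation}\label{eq:vA}
v(t)=e^{t\Delta}u_0+\int_0^t(N_0+\Theta_0)\dd s,\qquad
A(t)=\nabla e^{t\Delta}u_0+\int_0^t(N_1+\Theta_1)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{t+\tau-s}$ and $w(s)=\nabla^ne^{\lambda^2\Delta}u(s)=\nabla^nK_\lambda*u(s)$. Then $w\in H^1(0,t;H^m)$ for every $m$, and the momentum equation gives $\partial_sw=\nabla^nK_\lambda*(\theta e_2-\partial_l(u_lu))$. Therefore
\[
(\partial_s+u\cdot\nabla)w=u_l\,(\partial_l\nabla^nK_\lambda*u)-\partial_l\nabla^nK_\lambda*(u_lu)+\nabla^nK_\lambda*(\theta e_2).
\]
Evaluate this at $X_s(x)$, and substitute $X_s(y)$ for the variable of integration. We get $\frac{\mathrm d}{\mathrm ds}w(s,X_s(x))=(N_n+\Theta_n)(\lambda,s)(x)$, which integrates to \eqref{eq:rep}.

Now let $n\le1$. By \eqref{eq:K}, \eqref{eq:base} and $\theta_0\in L^2\cap L^\infty$,
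\begin{equation}\label{eq:crude}
|N_n|\lesssim\lambda^{-n-\frac12}\|u(s)\|_{C^{1/2}}\|u(s)\|_{C^0}\lesssim\lambda^{-n-\frac12}s^{-\frac14-\eps},\qquad |\Theta_n|\lesssim\lambda^{-1}.
\end{equation}
By dominated convergence, as $\tau\to0$ the right side of \eqref{eq:rep} tends pointwise to that of \eqref{eq:vA}, which is continuous in $x$. The left side tends to $(\nabla^nu(t))\circ X_t$ in $L^2$.
\end{proof}

\subsection{Bounded curvature: proof of Theorem \ref{thm}(1)}\label{sec:curv}

We bound the three terms of \eqref{eq:rep} with $n=2$, uniformly in $x$ and $\tau\in(0,1)$. First,
\[
\|\nabla^2e^{(t+\tau)\Delta}u_0\|_{L^\infty}\lesssim t^{-\frac12-\frac1p}\|\nabla u_0\|_{L^p}.
\]

Next, $\nabla^3K$ has mean zero and $\divg u=0$, so $\int\partial_l\nabla^2K_\lambda(\xi-\zeta)(u_l(\xi)-u_l(\zeta))\dd\zeta=0$. We may thus replace the last factor $v(s,y)$ in $N_2$ by $v(s,y)-v(s,x)$. Then \eqref{eq:K} and \eqref{eq:base} give $|N_2|\lesssim\lambda^{-\frac32}\|u(s)\|_{C^{3/4}}^2$, and
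\[
\int_0^t|N_2|\dd s\lesssim\int_0^t(t-s)^{-\frac34}s^{-\frac34-\eps}\dd s\lesssim t^{-\frac12-\eps}.
\]

Finally, $\Theta_2=\lambda^{-2}(h_\lambda*\theta(s)e_2)\circ X_s$ with $h=\nabla^2K$. By \eqref{eq:F} and $\det F=1$, Lemma \ref{lem:half} applies to $\varphi=\varphi_0\circ X_s^{-1}$ and $g=\bar\theta_0\circ X_s^{-1}$, uniformly in $s$. As $X_s$ is bi-Lipschitz, the distance from $X_s(x)$ to $\partial D(s)$ is comparable to $d=\operatorname{dist}(x,\partial D_0)$, which does not depend on $s$. Changing variables from $s$ to $\lambda$, we find
\[
\int_0^t|\Theta_2|\dd s\lesssim\int_0^{\sqrt{T+1}}\big(\lambda^\mu+\min\{d/\lambda,\lambda/d\}\big)\frac{\mathrm d\lambda}{\lambda}\lesssim1 .
\]

Letting $\tau\to0$ and using \eqref{eq:base} for the lower order terms, we obtain
\[
\|u(t)\|_{W^{2,\infty}}\lesssim t^{-\frac12-\frac1p}.
\]
The right side belongs to $L^\rho(0,T)$ for $\rho<\frac{2p}{p+2}$. In particular $A\in L^1(0,T;W^{1,\infty})$. By Lemma \ref{lem:ode}, $F$ is bounded in $W^{1,\infty}$, so $X_t\circ z_0$ is bounded in $W^{2,\infty}$. \qed

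\section{Persistence of $C^{k,\gamma}$ regularity for $k\ge2$}\label{sec:high}

We prove Theorem \ref{thm}(2). Since $z_0(\sigma)=\Phi_\sigma(z_0(0))$, we have $\partial_\sigma^i(X_t\circ z_0)=(Z^iX_t)\circ z_0$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\sup_{t\le T}\|ZX_t\|_{k-1,\gamma}<\infty .
\end{equation}
We first prove by induction on $j=0,\dots,k-1$ that, for all $\alpha\in[0,1)$ and $t\in(0,T]$,
\begin{equation}\tag{$\mathrm H_j$}
\|ZX_t\|_{j-1,\alpha}\lesssim1,\qquad \|v(t)\|_{j,\alpha}\lesssim t^{-\frac\alpha2-\eps}.
\end{equation}
The case $j=0$ follows from \eqref{eq:base}. Throughout, $\lambda=\sqrt{t-s}$.

\medskip\noindent
\textbf{Step 1: the initial velocity and the advection term.}
Apply \eqref{eq:I} with $Y=\mathrm{id}$ and $h=\nabla^nG$, at scale $\sqrt t$. Here $ZY=W_0$, so \eqref{eq:W0} and \eqref{eq:data} give
\begin{equation}\label{eq:lin}
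\|\nabla^ne^{t\Delta}u_0\|_{k-1,\alpha}\lesssim t^{-\frac{n+\alpha}2-\eps}\qquad(n=0,1).
\end{equation}
Assume $(\mathrm H_j)$ for some $j\le k-1$. Then Lemma \ref{lem:key} applies at order $j$ with $Y=X_s$, uniformly in $s$. By \eqref{eq:K}, $N_n$ is a sum of terms $\lambda^{-n-1}J_h(v_l,v)$ with $h=\partial_l\nabla^nK$. Choosing $\beta\in(\alpha,1)$ in \eqref{eq:J}, we obtain
\[
\int_0^t\|N_1\|_{j,\alpha}\dd s\lesssim\int_0^t(t-s)^{-1+\frac{\beta-\alpha}2-\eps}s^{-\frac\beta2-\eps}\dd s\lesssim t^{-\frac\alpha2-\eps}.
\]
Together with \eqref{eq:vA} and \eqref{eq:lin}, this shows that $(\mathrm H_j)$ implies
\begin{equation}\label{eq:step1}
\Big\|A(t)-\int_0^t\Theta_1\dd s\Big\|_{j,\alpha}\lesssim t^{-\frac{1+\alpha}2-\eps}.
\end{equation}

\medskip\noindent
\textbf{Step 2: one more tangential derivative.}
Assume $(\mathrm H_j)$ with $j\le k-2$. We have $\Theta_1=\lambda^{-1}I_h\theta_0$ with $h=\nabla Ke_2$, so \eqref{eq:I} and \eqref{eq:data} give
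\begin{equation}\label{eq:Th1}
\|\Theta_1\|_{j,\alpha}\lesssim\lambda^{-1-\alpha-\eps}.
\end{equation}
This is integrable in $s$ because $\alpha<1$. Hence $\|A(t)\|_{j,\alpha}\lesssim t^{-\frac{1+\alpha}2-\eps}$ by \eqref{eq:step1}, and this in turn is integrable in $t$. Lemma \ref{lem:ode} yields $\|F(t)\|_{j,\alpha}\lesssim1$. By the chain rule, $ZX_t=FW_0$ and $Zv=A\,ZX_t$. Using \eqref{eq:W0}, we conclude that
\begin{equation}\label{eq:step2}
\|ZX_t\|_{j,\alpha}\lesssim1,\qquad \|v(t)\|_{j+1,\alpha}\lesssim t^{-\frac{1+\alpha}2-\eps}.
\end{equation}
This is $(\mathrm H_{j+1})$ except for an extra factor $t^{-1/2}$.

\medskip\noindent
\textbf{Step 3: removal of the extra factor.}
We insert \eqref{eq:step2} into the formula \eqref{eq:vA} for $v$. Lemma \ref{lem:key} now applies at order $j+1$, and we use \eqref{eq:J} with $\beta=\alpha$. If $a+b\le j+1$, at most one of $a,b$ exceeds $j$. So $(\mathrm H_j)$ and \eqref{eq:step2} give $\|v(s)\|_{a,\alpha}\|v(s)\|_b\lesssim s^{-\frac{1+\alpha}2-\eps}$, and
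\[
\int_0^t\|N_0\|_{j+1,\alpha}\dd s\lesssim\int_0^t(t-s)^{-\frac12-\eps}s^{-\frac{1+\alpha}2-\eps}\dd s\lesssim t^{-\frac\alpha2-\eps}.
\]
For the temperature term, $\nabla\Theta_0=\Theta_1F(s)$ and $Z\Theta_0=\Theta_1ZX_s$. Thus \eqref{eq:crude}, \eqref{eq:Th1} and \eqref{eq:step2} give $\|\Theta_0\|_{j+1,\alpha}\lesssim\lambda^{-1-\alpha-\eps}$, whose integral in $s$ is bounded. With \eqref{eq:lin}, this proves $(\mathrm H_{j+1})$. By induction, $(\mathrm H_{k-1})$ holds.

\medskip\noindent
\textbf{Step 4: the last derivative.}
The temperature has only $k-2+\gamma$ tangential derivatives, so we split it at scale $\lambda$:
\[
\theta_0=\theta'+\theta'',\qquad \theta'=1_{D_0}\,(G_\lambda*\bar\theta_0),\qquad \theta''=1_{D_0}\,(\bar\theta_0-G_\lambda*\bar\theta_0).
\]
By \eqref{eq:basic} and the usual bounds for mollifications of $\bar\theta_0\in C^{k-2,\gamma}$,
\[
\|\theta'\|_{k-1}\lesssim\lambda^{\gamma-1},\qquad\|\theta'\|_{k-2}\lesssim1,\qquad
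\|\theta''\|_{k-2}\lesssim\lambda^{\gamma},\qquad\|\theta''\|_{k-3}\lesssim\lambda .
\]
Let $h=\nabla Ke_2$ and $Y=X_s$. Estimate \eqref{eq:I} with $\eps=1-\gamma$ gives
\[
\|I_h\theta'\|_{k-1,\alpha}\lesssim\lambda^{\gamma-1-\alpha},\qquad
\|I_h\theta''\|_{k-2,\alpha}+\|I_{\nabla h}\theta''\|_{k-2,\alpha}\lesssim\lambda^{\gamma-\alpha}.
\]
For $\theta''$ we put the remaining derivative on the kernel: $ZI_h\theta''=\lambda^{-1}(I_{\nabla h}\theta'')\,ZX_s$. Since $\|ZX_s\|_{k-2,\alpha}\lesssim1$, it follows that
\begin{equation}\label{eq:top}
\|\Theta_1\|_{k-1,\alpha}=\lambda^{-1}\|I_h\theta_0\|_{k-1,\alpha}\lesssim\lambda^{\gamma-2-\alpha}\qquad(0\le\alpha<1).
\end{equation}

Recall that $|\mathrm ds|=2\lambda\dd\lambda$. Taking $\alpha=0$ in \eqref{eq:top} gives $\int_0^t\|\Theta_1\|_{k-1}\dd s\lesssim1$, so $Z^i$ commutes with the integral in $s$ for $i\le k-1$. Let $|x-x'|=r$. We use \eqref{eq:top} with exponent $0$ when $\lambda<r$, and with a fixed $\alpha\in(\gamma,1)$ when $\lambda\ge r$:
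\[
\int_0^t|Z^i\Theta_1(x)-Z^i\Theta_1(x')|\dd s\lesssim\int_0^r\lambda^{\gamma-1}\dd\lambda+r^\alpha\int_r^\infty\lambda^{\gamma-1-\alpha}\dd\lambda\lesssim r^\gamma .
\]
Hence $\|\int_0^t\Theta_1\dd s\|_{k-1,\gamma}\lesssim1$. By \eqref{eq:step1} with $j=k-1$,
\[
\|A(t)\|_{k-1,\gamma}\lesssim t^{-\frac{1+\gamma}2-\eps}\in L^1(0,T).
\]
Lemma \ref{lem:ode} now bounds $\|F(t)\|_{k-1,\gamma}$. Since $ZX_t=FW_0$, \eqref{eq:W0} gives \eqref{eq:goal}. \qed

\section{The kernel estimate: proof of Lemma \ref{lem:key}}\label{sec:key}

Write $\delta\psi=\psi(x)-\psi(y)$. Since $\Phi_\sigma$ preserves measure, $J_h(g,f)(\Phi_\sigma(x))$ is obtained by replacing both $x$ and $y$ in the integrand by $\Phi_\sigma(x)$ and $\Phi_\sigma(y)$. For fixed $\lambda$ and $|\sigma|\le1$, this integrand and its first $j$ derivatives in $\sigma$ are continuous in $\sigma$ and are $O((1+|x-y|)^{-3})$. We may therefore differentiate under the integral sign. For $i\le j$, it follows that $Z^iJ_h(g,f)$ is a linear combination of the integrals
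\begin{equation}\label{eq:terms}
\int\lambda^{-2-m}\,(\nabla^mh)\Big(\frac{\delta Y}{\lambda}\Big)\big[\delta Z^{i_1}Y,\dots,\delta Z^{i_m}Y\big]\;\delta Z^ag\;Z^bf(y)\dd y ,
\end{equation}
where $m\ge0$, $i_1,\dots,i_m\ge1$ and $i_1+\dots+i_m+a+b=i$. The same holds for $Z^iI_hf$, with $a=0$ and the factor $\delta Z^ag$ omitted.

For a disc $Q$ with centre $x_0$ and radius $\lambda$, set
\[
|\psi|_Q=\sup_Q|\psi|+\lambda^\alpha\sup_{x\ne x'\in Q}\frac{|\psi(x)-\psi(x')|}{|x-x'|^\alpha}.
\]
This norm is submultiplicative, and $\|\psi\|_{C^\alpha}\lesssim\lambda^{-\alpha}\sup_Q|\psi|_Q$, the supremum being over all such discs. Fix $y$ and let $R=1+|x_0-y|/\lambda$. For $x\in Q$ we have $|x-y|\le\lambda R$ and, as $Y$ is bi-Lipschitz, $1+|\delta Y|/\lambda\gtrsim R$. Hence, regarding each expression as a function of $x$,
\[
\big|(\nabla^mh)(\delta Y/\lambda)\big|_Q\lesssim R^{-3-m},\qquad
|\delta\psi|_Q\lesssim(\lambda R)^\eta\|\psi\|_{C^\eta}\quad(\alpha\le\eta<1).
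\]

Choose $\eta\in[\alpha,1)$ with $j(1-\eta)\le\eps$. Apply the second bound to each $Z^{i_l}Y$ with exponent $\eta$, and to $Z^ag$ with exponent $\beta$. The $|\cdot|_Q$ norm of the integrand in \eqref{eq:terms} is then at most a constant times
\[
\lambda^{-2-m}R^{-3-m}(\lambda R)^{m\eta+\beta}\|g\|_{a,\beta}\|f\|_b
\le\lambda^{\beta-m(1-\eta)}\,\lambda^{-2}R^{\beta-3}\,\|g\|_{a,\beta}\|f\|_b .
\]
Since $\beta<1$, the integral $\int\lambda^{-2}R^{\beta-3}\dd y$ is finite and independent of $\lambda$ and $x_0$. Also $\lambda^{-m(1-\eta)}\lesssim\lambda^{-\eps}$. This proves \eqref{eq:J}.

For $I_hf$, the same computation bounds the $|\cdot|_Q$ norm of each term by $C\lambda^{-m(1-\eta)}\|f\|_b$. If $m=0$, this is at most $C\|f\|_j$. If $m\ge1$, then $b\le j-1$ and it is at most $C\lambda^{-\eps}\|f\|_{j-1}$. This proves \eqref{eq:I}, and completes the proof of Theorem \ref{thm}. \qed

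\end{document}
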